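\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Statistics of radiation from a point source in a disordered medium:\\ beyond the Rice distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intensity distribution of a scalar wave emitted by a point source in an infinite, weakly absorbing, three-dimensional random medium is calculated through first order in $1/k\ell$, for any fixed ratio of the distance to the mean free path $\ell$. The remainder is proved to be of higher order in total variation. The leading deviation from the Rice distribution is of order $\ln(k\ell)/k\ell$. It is independent of the short-distance cutoff and cannot be removed by refitting the Rice parameters. The calculation uses an exact tree representation of the field cumulants, and every discarded term is bounded.
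\end{abstract}

\maketitle

A monochromatic source in a random medium produces at a distance $r$ a field $E$ whose intensity $I=|E|^2$ changes strongly from sample to sample. For $r\gg\ell$ the mean field is negligible and the intensity follows the Rayleigh law \cite{shap86}. Kogan and Kaveh \cite{kk} extended this to arbitrary $r/\ell$ by summing the diagrams that split into single propagators and retarded--advanced pairs. Their Fourier integral is the Rice distribution
\begin{equation}\label{rice}
P_0(I)=\frac1B\,e^{-(I+A)/B}\,I_0\!\left(\frac{2\sqrt{AI}}B\right),\qquad
A=|\av E|^2,\quad B=\av I-A ,
\end{equation}
where $I_0$ is the modified Bessel function. It describes a constant plus a circular Gaussian field, and refers to the limit $k\ell\to\infty$, $k$ being the wave number. Our purpose is to find the complete first correction to Eq.~(\ref{rice}) for arbitrary $r/\ell$, and to prove that what remains is smaller.

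Let us specify how this differs from earlier work. Field statistics in the crossover were studied by Chabanov and Genack \cite{chab}. Deviations from the Rayleigh law were calculated for diffusive waves in Ref.~\onlinecite{diff}. Closest to our problem is the work of Shapiro \cite{shap99}, who showed that for $r\gg\ell$ scattering near a point source gives a correction $C_0=\pi/k\ell$; this term depends on microscopic details \cite{skip}. These calculations assume $\av E=0$ and do not bound the omitted terms. Noncircular Gaussian fields are familiar from weak scattering theory \cite{rino}. Gaussian limits have been proved for Fourier modes of the random Schr\"odinger equation and for paraxial beams \cite{bal}. We shall see that for $r\sim\ell$ the main correction is neither $C_0$ nor noncircularity. It comes from the third cumulant of the field and is larger by a factor $\ln kr$.

We put $k=1$ and use Gaussian white noise $\xi$ with a short-distance cutoff:
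\begin{equation}\label{model}
H=-\nabla^2+\lambda\!\int\! dx\,\xi(x)\,|\varphi_x)(\varphi_x|,\qquad
G_{xy}=(\varphi_x,(H-z)^{-1}\varphi_y),\qquad E=G_{0r}.
\end{equation}
Here $\lambda^2=4\pi/\ell$, $z=1+i/\ell_a$, and $\ell_a$ is the absorption length. The profile $\varphi_x=\varphi(\cdot-x)$ is real, radial, smooth and compactly supported, and its Fourier transform obeys $\tilde\varphi=1$ at $|p|=1$. The letter $r$ denotes both the observation point and its length. Let $g(x)$ be $G_{0x}$ for $\lambda=0$, $z=1+i0$. It equals $e^{i|x|}/4\pi|x|$ outside a fixed ball, and $\operatorname{Im}g(0)=1/4\pi$.

We let $\ell\to\infty$ with $\varphi$, $r/\ell$ and $\ell_a/\ell$ fixed; the two ratios are arbitrary positive numbers. We shall prove that \emph{the distribution of $I$ differs in total variation by $O(\ell^{-1.01})$ from Eq.~(\ref{main}) below, with the coefficients (\ref{c2}), (\ref{c3}) and (\ref{c4})}. To do so we estimate the unaveraged Green's function and its pair products, calculate three cumulants of $E$, and reconstruct the distribution from them.

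Some notation is needed. We write $M=\av G$, $\delta F=F-\av F$, $w(x)=1/(1+|x|)$ and $w_c=w(\cdot-c)$. Norms are $L^2$ or operator norms, and functions placed between operators act by multiplication. The smooth radial cutoff $\chi_L$ equals 1 for $|x|\le L$ and 0 for $|x|\ge2L$. The relation $F\prec f$ means that $\av{|F|^n}^{1/n}\le C_{n,\epsilon}\ell^\epsilon f$ for all $n$ and $\epsilon>0$. Error terms $O(\cdot)$ in the derivation have the same meaning. Three radii will recur:
\[
X=\ell^{1/5},\qquad R=\ell^{2/5},\qquad \Lambda=\ell^{9/10}.
\]
The derivative with respect to the noise is $DG_{xy}(u)=-\lambda G_{xu}G_{uy}$. By the Gaussian Poincar\'e inequality, $\|DF\|\prec f$ implies $\delta F\prec f$. For radial functions
\begin{equation}\label{conv}
f_1*f_2(x)=\frac{2\pi}{|x|}\iint_{|s-t|<|x|<s+t}sf_1(s)\,tf_2(t)\,ds\,dt .
\end{equation}

Absorption makes large distances harmless. Let $\psi=(H-z)^{-1}\varphi_0$, and let $\chi$ rise from 0 to 1 in the layer $\rho<|x|<\rho+L$, with $1\ll L\le\rho$. The imaginary part of $(\chi^2\psi,(H-z)\psi)=0$, with the local energy bound on $\nabla\psi$, gives
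\[
\|\chi\psi\|^2\le C\,(v\ell/L)\int_{|x|>\rho-C}|\psi|^2 .
\]
Here $v$ is one plus the norm of the potential near the layer, and its moments grow logarithmically with $\rho$. (The same identity shows that $H$ is essentially self-adjoint.) Iteration shows that $G_{xy}$ decays faster than any power of $\ell/|x-y|$. We therefore cut all separations at $\ell^{1+\epsilon}$, so that $\int w^2\prec\ell$ and $\int w^3\prec1$. In operator estimates we also switch off the noise outside a ball of radius $\ell^3$. Both operations cause errors smaller than every power of $1/\ell$, which we omit.

Our basic operator is the Fourier multiplier $S=\tilde\varphi(p)|p^2-z|^{-1/2}$. It satisfies $\|S\|^2\prec\ell$, the kernel of $S^2$ is $\prec w$, and
\begin{equation}\label{free}
\|w_c^{1/2}S\|\prec1,\qquad \|ShS\|\prec\|h\|,\qquad
\operatorname*{mean}_{|x-c|=\rho}|Sf(x)|^2\prec w(\rho)^{5/3}\|f\|^2 .
\end{equation}
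Indeed, $S^2$ is a superposition of restrictions to the spheres $|p|={\rm const}$, with a rapidly decreasing weight of mass $O(\ln\ell)$. For one sphere there are three known bounds \cite{harm}:
\begin{itemize}
\item $\int_{|p|=1}|\tilde f|^2\le CL\|f\|^2$ for $f$ supported in a ball of radius $L$;
\item $\int_{|p|=1}|\tilde f|^2\le C\|f\|_{4/3}^2$;
\item $|J_\nu(x)|\le Cx^{-1/3}$ uniformly in $\nu\ge0$.
\end{itemize}
They give the three statements in turn, by dyadic summation, H\"older's inequality, and expansion in spherical harmonics. We also need the Hilbert--Schmidt norm $\tn a=\|SaS\|_{\rm HS}$. Equation (\ref{conv}) in momentum space, followed by Kato's inequality, gives for any $c$
\begin{equation}\label{hs}
\tn a^2\prec\int\frac{|\tilde a(q)|^2\,dq}{|q|+1/\ell}\le C\int\frac{|a|^2}{w_c}.
\end{equation}

These bounds pass to the random medium because
\begin{equation}\label{sws}
G=SWS,\qquad \|W\|\prec1 .
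\end{equation}
The argument is adapted from Black, Drogin and Hern\'andez \cite{bdh}, who also combine such bounds with the Poincar\'e inequality. Let primes refer to $z'=1+i\ell^{\epsilon-1}$. For independent standard Gaussians $\xi_j$ and Hermitian $A_j$, the noncommutative Khintchine inequality \cite{nck} states that
\[
\Big\langle\operatorname{tr}\Big(\sum\xi_jA_j\Big)^{2n}\Big\rangle\le(2n-1)!!\,\operatorname{tr}\Big(\sum A_j^2\Big)^n .
\]
For $\lambda S'\xi S'$, the operator $\sum A_j^2$ has polynomially bounded trace and norm at most $\lambda^2\|S'\delta_0\|^2\|S'\|^2\le C\ell^{-\epsilon}\ln\ell$. Outside an event of negligible probability, the Born series for $\mathcal R'=(H-z')^{-1}$ therefore converges. The identity
\[
\mathcal R=\mathcal R'+(z-z')\mathcal R'^2+(z-z')^2\mathcal R'\mathcal R\mathcal R'
\]
and $|S'|\le|S|$ then give $\|W\|\le C\ell^\epsilon$. The exceptional event does not matter, since the twice iterated resolvent identity bounds all moments of $\|W\|$ by powers of $\ell$.

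Isotropy turns Eq.~(\ref{sws}) into the pointwise bounds
\begin{equation}\label{point}
G_{xy}\prec w(x-y),\qquad |\delta G_{xy}|+\|DG_{xy}\|\prec\lambda w(x-y)^{1/2}.
\end{equation}
To see this, note that
\begin{equation}\label{der}
D^nG_{xy}[h_1,\dots,h_n]=(-\lambda)^n\sum_{\rm orderings}(Gh_1G\cdots h_nG)_{xy}\prec\prod_j\|S\lambda h_jS\| .
\end{equation}
By Eq.~(\ref{free}), $N(x)=\|DG_{0x}\|$ has a derivative of norm $\prec1/\ell$. Two applications of the Poincar\'e inequality give $|G_{0x}|^2\prec f(x)$, where $f=|M|^2+\av{N^2}+\ell^{-2}\prec1$ is radial. Equations (\ref{free}) and (\ref{sws}) give $\int_{|x|<L}|G_{ux}|^2dx\prec L$ for every $u$, and hence $\int_{|x|<L}f\prec L$. Thus $\int sf(s)\,ds\prec1$, and Eq.~(\ref{conv}) yields $N^2\prec\lambda^2f*f\prec\lambda^2w$. Finally, $M(x)=\av{(G\sigma)(0)}$, where $\sigma$ is the uniform probability measure on the sphere of radius $|x|$. Since $\tilde\sigma=\sin(p|x|)/p|x|$, we have $\|S\sigma\|\prec w(x)$. This proves Eq.~(\ref{point}). The bounds hold simultaneously at all points in use, because $G$ has Lipschitz constant $O(\ell)$.

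We also obtain a sharper bound on the operator norm of the second derivative:
\begin{equation}\label{hess}
\|D^2G_{xy}\|\prec\lambda^2\|w_xGw_y\|\prec\lambda^2w(x-y)^{1/2}.
\end{equation}
The block of $w_xGw_y$ between dyadic shells of radii $R_1$ and $R_2$ about $x$ and $y$ is $\prec(R_1R_2)^{-1/2}$ by Eq.~(\ref{free}). If $R_1R_2\ll|x-y|$, it is also $\prec(R_1R_2)^{1/2}/|x-y|$ by Eq.~(\ref{point}).

The mean field can now be found. Gaussian integration by parts gives the exact Dyson equation
\[
\tilde M=\frac{\tilde\varphi^2(1+\lambda^2\tilde c)}{p^2-z-\lambda^2M(0)\tilde\varphi^2},\qquad c(x)=\av{\delta G_{00}\,\delta G_{0x}} .
\]
The covariance formula [Eq.~(\ref{tree}) below, with $n=2$] gives $c\prec\lambda^2w^3*w\prec\lambda^2w$, so $\tilde c\prec1/|p|$. Dropping $\tilde c$, and replacing $\tilde\varphi^2$ by 1 in the denominator, changes the radial symbol by $O(\lambda^2S^2(1+1/|p|))$. It therefore changes $M$ by $O(\lambda^2w)$. What remains is a free propagator with a shifted wave number. Hence $M(0)=g(0)+O(\lambda^2)$ and
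\begin{equation}\label{mean}
M=\M+O(\lambda^2w),\qquad \M(x)=g(x)e^{i(k_*-1)|x|},\qquad
k_*=1+\tfrac12\big[i/\ell_a+\lambda^2g(0)\big].
\end{equation}

In place of a diagram series we use the exact tree formula for cumulants \cite{bkar},
\begin{equation}\label{tree}
\cum{F_1,\dots,F_n}=\sum_{\rm trees}\int_{[0,1]^{n-1}}\!dt\,
\Big\langle\prod_{{\rm edges}\ ij}(D_i\cdot D_j)\prod_iF_i(\xi_i)\Big\rangle .
\end{equation}
The sum runs over trees on $\{1,\dots,n\}$, with one parameter $t$ per edge. The correlation coefficient of the noise copies $\xi_i$ and $\xi_j$ is the least $t$ on the path from $i$ to $j$. In the estimates below, each letter $G$ may stand for a retarded line $G$ or an advanced line $\bar G$, evaluated on any of these copies.

Trees are bounded by contracting them from the leaves with Eq.~(\ref{der}). A general vector $h$ costs $\lambda\|h\|$. A leaf $h=DG_{xy}$ costs only $\lambda^2w(x-y)$, because $|h|\prec\lambda w(x-y)(w_x+w_y)$. Consequently
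\begin{equation}\label{cumb}
\cum{G_{x_1y_1},\dots,G_{x_ny_n}}\prec\ell^{-1}\prod_jw(x_j-y_j),\qquad n=3,4,
\end{equation}
and for $n=4$ the star-shaped trees are smaller by another factor $1/\ell$.

Next consider a pair $a_x(u)=G_{xu}G'_{xu}$ of lines whose noises have correlation $t$. We call it \emph{mixed} if exactly one line is advanced, and \emph{pure} otherwise. Formulas for pure pairs are written for two retarded lines. Equation (\ref{hs}) gives $\tn{a_x}\prec1$, but the fluctuation is smaller:
\begin{equation}\label{da}
\tn{\delta a_0}\prec\lambda .
\end{equation}
For the proof let $b$ be the indicator of the ball of radius $L$ about $c$. By Eq.~(\ref{hs}) and Plancherel's theorem,
\[
\tn{\delta a_0}^2\prec\|\delta a_0\|^2+\sum_{1\le L=2^j\le\ell}L^{-5}\int dc\,\Big|\int b\,\delta a_0\Big|^2 .
\]
The first term is $\prec\lambda^2\int w^3$. The derivative of $\int b\,a_0$ has norm $\prec\lambda\|w\,GbG\delta_0\|$. Put $\rho=|c|+L$ and split the last norm at $|u|=\rho/4L$. Inside, Eq.~(\ref{point}) gives $(GbG)_{u0}\prec L^3/\rho^2$. Outside, use Eq.~(\ref{free}) and $\|SbG\delta_0\|^2\prec L^4/\rho^2$. Each part of the squared norm is $\prec L^5/\rho^3$. Integration over $c$ gives Eq.~(\ref{da}).

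The norm $\tn\cdot$ is useful for the following reason. Let $a_x$ be any family that transforms together with the noise under translations and rotations, and let $\tn{a_x}\prec\varepsilon$. Then
\begin{equation}\label{rot}
\av{\|Sa_0G\delta_y\|^2}\prec\varepsilon^2w(y)^{5/3},\qquad
\int dx\,\av{|(Ga_xG)_{0y}|^2}\prec\varepsilon^2\ell\,w(y)^{5/3}.
\end{equation}
Both left-hand sides are independent of the direction of $y$. Averaging over it with the last bound of Eq.~(\ref{free}) proves the first estimate. The second left-hand side equals $\int dx\,\av{|(Ga_0G)_{x,x+y}|^2}$. The same averaging, followed by $\|S\|^2\prec\ell$, proves the second.

We can now justify the ladder approximation. The function $\alpha_t=\av{a_0}$ obeys
\[
\partial_t\alpha_t=\lambda^2\alpha_t*\alpha_t+e_t,\qquad
e_t(y)=\lambda^2\int dx\,\cum{a_0(x),a_y(x)} .
\]
By Eq.~(\ref{tree}), $e_t(y)$ is an average, with bounded weights, of terms
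\begin{equation}\label{err}
\lambda^4\int dx\,\av{G_{0x}G_{xy}\,(Ga_xG)_{0y}} .
\end{equation}
The Schwarz inequality and Eq.~(\ref{rot}) bound such a term by $\varepsilon\ell^{-5/6}w(y)^2$, here with $\varepsilon=1$.

Without $e_t$, and with $\M$ in place of $M$, the solution is the ladder
\[
L_t=(1-t\lambda^2L_0*)^{-1}L_0 .
\]
Here $L_0=K\equiv|\M|^2$ for a mixed pair and $L_0=\M^2$ for a pure pair. The series converges because $\lambda^2\int K\to\ell_a/(\ell+\ell_a)<1$. The difference $d=\alpha_t-L_t$ obeys $\partial_td=\lambda^2(\alpha_t+L_t)*d+e_t$. The Ward identity gives $\int|G_{0x}|^2dx\le C\ell_a\operatorname{Im}G_{00}$, so the kernel of this equation has $L^1$ norm bounded by a constant. We iterate twice using $w^2*w^2\prec w$ and $w^2*w\prec1$, and apply Gronwall's inequality to the bounded remainder. With Eq.~(\ref{da}) this gives
\begin{equation}\label{ladder}
\alpha_t=L_t+O(\ell^{-5/6}w^2),\qquad \tn{a_0-L_t}\prec\ell^{-1/2}.
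\end{equation}

A mixed ladder varies slowly: $L_t=K+O(\lambda^2w)$ and $\nabla L_t\prec w^3$. At $t=1$ it is the radiative transfer intensity $T$. We define $T$, and the angular density $\I$ of its scattered part, by
\begin{equation}\label{rte}
T=K+\lambda^2K*T,\qquad \I(n)=\lambda^2\int_0^\infty s^2K(s)\,T(sn-r)\,ds ,
\end{equation}
where $n$ is a unit vector. Then $\I(n)\le C\ell^{-2}/|n-\hat r|$, and $B\simeq\int\I\,dn$. Both $A$ and $B$ are of exact order $\ell^{-2}$.

A pure ladder oscillates. Since $\int_s^\infty u\M(u)^2du\prec w(s)$, Eq.~(\ref{conv}) gives $\M^2*f\prec w^2$ for every radial $f\prec w^2$. Hence
\begin{equation}\label{pure}
L_t=\M^2+O(\lambda^2w^2),\qquad \tn{(1-\chi_L)\M^2}\prec L^{-1/2}.
\end{equation}
The second bound follows from the first inequality in Eq.~(\ref{hs}). One uses Plancherel's theorem for $|q|>1$ and integration by parts for $|q|\le1$.

Further, if $x_1,x_2$ lie within $2R$ of the source and $x_3,x_4$ within $2R$ of $r$, then
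\begin{equation}\label{four}
\int dx\prod_{j=1}^4\M(x-x_j)\prec\ell^{-3/2}.
\end{equation}
The tube of radius $\ell^{1/2+\epsilon}$ about the segment $[0,r]$ obeys this bound in absolute value. At a larger distance $d$ from the segment, the gradient of the phase is at least of order $d/d'$, and its derivatives of order $j\ge2$ are at most $Cd'^{1-j}$, where $d'=\min(|x|,|x-r|)$. Each integration by parts gains $d'/d^2\le C\ell^{-2\epsilon}$, so this region is negligible.

We also need a ladder with one open end. For deterministic $f$ let $Q_t(y)=\av{(Gf)(y)\,G'_{0y}}$, so that $\partial_tQ_t(y)=\lambda^2\av{\int f\,Ga_yG'\delta_0}$. Equations (\ref{rot}) and (\ref{ladder}) turn this into $\partial_tQ_t=\lambda^2L_t*Q_t+O(\ell^{-3/2}w^{5/6}\|Sf\|)$. The propagator of this equation from $s$ to $t$ is $1+(t-s)\lambda^2L_t*$, and it preserves the error bound. Thus
\begin{equation}\label{open}
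Q_t=Q_0+t\lambda^2L_t*Q_0+O(\ell^{-3/2}w^{5/6}\|Sf\|).
\end{equation}

\medskip
Let $\kappa_{mn}$ be the cumulant of $m$ fields $E$ and $n$ fields $\bar E$. We begin with $\kappa_{20}$, which is $\int_0^1(\lambda^2\alpha_t*\alpha_t+e_t)(r)\,dt$ for a pure pair. We claim that now $e_t(r)\prec\ell^{-3-1/30}$. Indeed, $\tn{a_0-\chi_R\M^2}\prec\ell^{-1/5}$, so up to that error Eq.~(\ref{err}) equals
\[
\lambda^4\iint dx\,dy\,(\chi_R\M^2)(x-y)\,\av{G_{0x}G_{xr}G_{0y}G_{yr}} .
\]
Expand the average in cumulants. There are four kinds of terms.

(i) A term containing a third or fourth cumulant is $\prec R\ell^{-4}$, by Eq.~(\ref{cumb}).

(ii) The covariance of a line ending at 0 with a line ending at $r$ is an average of $\lambda^2(GaG)_{0r}$. Here $a(u)$ is a product of two lines from $u$ to $x$ or $y$, so $\tn a\prec1$. Equation (\ref{rot}) applies after averaging over the direction of $x-y$. Such terms are $\prec R\ell^{-3-5/6}$.

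(iii) The covariance of $G_{0x}$ and $G_{0y}$ is an average of $\lambda^2(Ga_0G)_{xy}$. The part $\chi_R\M^2$ of $a_0$ contributes $\prec R^2\ell^{-4}$ in absolute value. For the rest $a$ of $a_0$, use the Schwarz inequality with
\[
\iint w_r(x)w(x-y)|(GaG)_{xy}|^2\prec\tn a^2,\qquad
\iint w_r(x)w(x-y)^3w_r(y)^2\prec1 .
\]
This gives $\ell^{-3-1/5}$. The two lines ending at $r$ are treated in the same way.

(iv) The product of four means contributes $\prec R\ell^{-7/2}$, by Eqs.~(\ref{mean}) and (\ref{four}).

This proves the claim. By Eqs.~(\ref{ladder}) and (\ref{pure}), and the bound on $\M^2*f$, we get $\kappa_{20}=\lambda^2\M^2*\M^2(r)$ to the same accuracy.

Put $h(s)=s\M(s)^2$. The domain in Eq.~(\ref{conv}) is $\{s+t>r\}$ minus two copies of $\{s-t>r\}$. Integrating by parts in $s+t$ and in $s$, respectively, gives for the double integral
\[
ih(r)\int_0^rs\,g(s)^2\,(e^{-2is}-e^{2is})\,ds+O(\ell^{-2}).
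\]
Hence $\kappa_{20}\simeq4\pi\lambda^2\av E^2\int_0^rs\,g^2\sin2s\,ds$. Introduce the kernels
\begin{equation}\label{uv}
U(q)=\frac{4\pi}q\int_0^\infty\! s\,|g(s)|^2\sin qs\,ds,\qquad
V(q)=\frac{4\pi}q\int_0^\infty\! s\,\re[g(s)^2]\sin qs\,ds .
\end{equation}
We have found that $\re(\av{\bar E}^2\kappa_{20})=c_2+O(\ell^{-5-1/30})$, where
\begin{equation}\label{c2}
c_2=\frac{8\pi}\ell\,A^2\,V(2).
\end{equation}

The kernels (\ref{uv}) will appear below as limits of truncated Fourier transforms. Let $q=|n-n'|$ and $q'=|n+n'|$ for unit vectors $n,n'$, so that $2-q'\ge q^2/4$. The bound $|\int(1-\chi_X)\sin(as)\,ds/s|\le C\min(1,1/aX)$ gives
\begin{equation}\label{trunc}
\widetilde{\chi_X|g|^2}(q)-U(q)\prec X^{-1/4}q^{-5/4},\qquad
\re\widetilde{\chi_Xg^2}(q')-V(q')\prec\frac{X^{-1/8}}{q^{1/4}q'} .
\end{equation}

\medskip
We turn to the third cumulant. By Eqs.~(\ref{der}) and (\ref{tree}), it is a sum over the six orderings of the three lines,
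\begin{equation}\label{k3}
\lambda^4\sum\int_0^1\!\!\int_0^1ds\,dt\,\av{(G^{(1)}a_0\,G^{(2)}a_r\,G^{(3)})_{r0}} .
\end{equation}
The pair $a_0$ consists of lines 1 and 2 with correlation $s$, and $a_r$ of lines 2 and 3 with correlation $t$. Write $\beta_r=\beta(\cdot-r)$. For $\alpha,\beta\prec w^2$, Eqs.~(\ref{free}) and (\ref{point}) give $\|S\alpha G\delta_u\|\prec w(u)$, and so
\begin{equation}\label{basic}
(G\alpha G\beta_rG)_{r0}\prec\|S\alpha G\delta_r\|\,\|S\beta_rG\delta_0\|\prec\ell^{-2}.
\end{equation}
If $\alpha$ and $\beta$ are supported within radii $R_1,R_2\ll\ell$, the integral of the absolute value is $\prec R_1R_2\ell^{-3}$. Both bounds remain true when any line is replaced by $M$ or $\delta G$.

We call a contribution to the average in Eq.~(\ref{k3}) \emph{small} if it is $\prec\ell^{-2-1/80}$. By Eqs.~(\ref{rot}) and (\ref{ladder}), replacing the pairs by their ladders $\alpha=L_s$ and $\beta=L_t$ makes a small error.

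For a slowly varying ladder, isotropy gives a further gain. Let $\alpha$ and $\beta$ be radial, let $\beta$ vanish within radius $R_2$, and let $\nabla\beta\prec w^3$. The average of the left-hand side of Eq.~(\ref{basic}) does not change when $r$ moves on its sphere. Average it with a smooth probability density $\sigma$ on a cap of radius $\rho\le R_2/2$, $1\le\rho\ll\ell$. Over the cap, $\beta_r$ changes by only $O(w_r^2\rho/R_2)$. Hence
\begin{equation}\label{cap}
\av{(Y\alpha G\beta_rG)_{r0}}\prec\frac\rho{R_2\ell^2}+\frac1\ell\av{\|S\alpha Y\sigma\|^2}^{1/2},
\qquad Y=\delta G\ \text{or}\ M .
\end{equation}
The other two lines may also be $M$ or $\delta G$.

For $Y=\delta G$, the Poincar\'e inequality gives
\begin{equation}\label{capd}
\av{\|S\alpha\,\delta G\sigma\|^2}\prec\lambda^2\Big\langle\int w^2|G\sigma|^2\Big\rangle\prec\ell^{-2}\rho^{-1/2}.
\end{equation}
Here we split the integral at $|u|=\ell\rho^{-1/2}$. Inside, $G\sigma\prec1/\ell$. Outside, we used Eq.~(\ref{free}) and $\|S\sigma\|^2\prec1/\rho$.

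For $Y=M$, parametrize the sphere by the distance $s$ from a point $x$ and the azimuth $\phi$ about $x$. The area element is $(r/|x|)s\,ds\,d\phi$, and $s\M(s)$ has a bounded primitive. Let $\theta$ be the angle between $x$ and $r$. The cap occupies an azimuthal range at most $C\rho/(r\sin\theta+\rho)$. One integration by parts gives $|\M\sigma(x)|\le C/[\rho|x|(\sin\theta+\rho/r)]$. If $\alpha$ vanishes within radius $R_1\le\ell$, it follows that
\begin{equation}\label{capm}
\|S\alpha M\sigma\|\prec1/(\rho R_1).
\end{equation}

Now write the two outer lines of Eq.~(\ref{k3}) as
\[
G^{(1)}G^{(3)}=M^{(1)}G^{(3)}+G^{(1)}M^{(3)}-M^{(1)}M^{(3)}+\delta G^{(1)}\delta G^{(3)} .
\]
The last term gives a small contribution. To see this, cut both ladders at radius $R$. An outer pure part gives $\ell^{-2-1/30}$, by Eqs.~(\ref{rot}) and (\ref{pure}). An outer mixed part gives $\ell^{-2-1/20}$, by Eqs.~(\ref{cap}) and (\ref{capd}) with $\rho=X$. The two inner parts together give $R^2\ell^{-3}$.

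The remaining terms are expressed through
\[
J[\alpha,\beta]=(M^{(1)}\alpha M^{(2)}\beta_rM^{(3)})_{r0}.
\]
Taking $\rho=R_2\ell^{-1/80}$ in Eqs.~(\ref{cap}) and (\ref{capm}) gives the following rule.

\smallskip\noindent
$(\ast)$\quad If $\alpha$ and $\beta$ vanish within radii $R_1,R_2\le\ell$, with $R_1R_2\ge\ell^{41/40}$ and $\nabla\beta\prec w^3$, then $J[\alpha,\beta]$ is small.
\smallskip

Apply Eq.~(\ref{open}) with $f=\alpha M\delta_r$, and note that $\int_0^1L_t*(1+t\lambda^2L_t*)\,dt=L_1*$. From now on let $\alpha,\beta$ be the ladders at $s=t=1$, and $\alpha',\beta'$ their averages over $s,t$. Up to small errors, the three terms add up to
\[
J[\alpha',\beta]+J[\alpha,\beta']-J[\alpha',\beta']=J[\alpha,\beta]-J[\alpha-\alpha',\beta-\beta'] .
\]
The last term is small. If either pair is pure, this follows from Eqs.~(\ref{pure}) and (\ref{basic}). Otherwise both differences are $\prec\lambda^2w$; cut them at radius $\ell^{3/4}$ and use Eq.~(\ref{basic}) and $(\ast)$. Marking retarded and advanced lines by $\pm$, we obtain
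\begin{equation}\label{k3j}
\kappa_{30}\simeq6\lambda^4J_{+++}[\M^2,\M^2],\qquad
\kappa_{21}\simeq4\lambda^4J_{++-}[\M^2,T]+2\lambda^4J_{+-+}[T,T].
\end{equation}

In these integrals $\M^2$ may be cut at radius $X$. The part beyond $R$ is small, as above. For the part $f$ between $X$ and $R$, replace $M_{rx}$ by $M(r)e^{-i\hat r\cdot x}$, with relative error $R^2/\ell$. The angular mean of $S^2(q-\hat r)$ is $\prec1/|q|$, so $\|Sfe^{-i\hat r\cdot x}\|^2\prec\int|\tilde f|^2/|q|\prec1/X$, and Eq.~(\ref{basic}) applies. In particular $J_{+++}$ is small, since its inner part is $\prec X^2\ell^{-3}$.

For $|x|\le2X$ we have the far-field formula
\begin{equation}\label{ff}
M_{xy}=\M(y)e^{-i\hat y\cdot x}+O(X^2w(y)^2),
\end{equation}
whose error contributes $\prec X^3\ell^{-3}$ to $J$. Together with Eq.~(\ref{trunc}) it gives
\begin{equation}\label{jppm}
\lambda^2\re\big(\av{\bar E}J_{++-}\big)\simeq A\int dn\,\I(n)\,V(|n+\hat r|).
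\end{equation}

In $J_{+-+}$ put $T^<=\chi_\Lambda T$ and $T^>=T-T^<$. By symmetry and $(\ast)$, it equals $2J[\chi_XT,T^>]+J[T^<,T^<]$ up to small terms. Equations (\ref{ff}) and (\ref{trunc}) give
\begin{equation}\label{jfar}
J[\chi_XT,T^>]\simeq\av E\int dy\,K(y)\,T^>(y-r)\,U(|\hat y-\hat r|).
\end{equation}
The angular density here is at most $C\ell^{-1}/(|\hat y-\hat r|+\Lambda/\ell)$, so the error is $\prec\ell^{-2}(\ell/X\Lambda)^{1/4}$. For the same reason, angles of order $\ell^{-1/2}$ or less make a small contribution.

In $J[T^<,T^<]$ measure $y$ from the observation point, and decompose both ladders dyadically. By $(\ast)$, only pieces with $R_1R_2\le\ell^{41/40}$ matter. On them the phase is
\[
|r-x|+|r+y|-|r+y-x|-r=\frac{x_\perp\cdot y_\perp}r+O\Big(\frac{R_1R_2\Lambda}{\ell^2}\Big),
\]
where $\perp$ refers to $\hat r$. The amplitudes of the three lines are constant, and $T=|g|^2$, to relative accuracy $\Lambda/\ell$. The absolute-value bound shows that these errors total $\prec\ell^{-2-1/20}$.

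In the simplified integral the discarded pieces can be restored. The $x$ integral of such a piece is at most $C_NR_1(1+R_1|y_\perp|/r)^{-N}$, so the piece is $\prec1/(\ell R_1R_2)$. Replacing $|g(x)|^2$ by $(4\pi|x|)^{-2}$ costs $\Lambda\ell^{-3}$. Thus $J[T^<,T^<]\simeq\av EA\,Z$, where
\[
Z=\iint\frac{\chi_\Lambda(x)\chi_\Lambda(y)}{(4\pi)^4|x|^2|y|^2}\,e^{ix_\perp\cdot y_\perp/r}\,dx\,dy .
\]
The average over $\hat x$ gives $\sin u/u$, with $u=|x||y|\sin\vartheta/r$ and $\vartheta$ the polar angle of $y$. Define $\ln\Lambda_*=\int_1^\infty\chi_\Lambda(s)\,ds/s$. We use $\int_0^\infty\ln u\,\sin u\,du/u=-\pi\gamma/2$, where $\gamma$ is Euler's constant. Up to an error $O(r^{3/2}/\Lambda)$,
\[
Z=\frac r{64\pi}\int_0^\pi\Big[\ln\frac{\Lambda_*^2\sin\vartheta}r+\gamma\Big]d\vartheta
=\frac r{64}\ln\frac{e^\gamma\Lambda_*^2}{2r}.
\]

Compare this with the integral in Eq.~(\ref{jfar}), taken with $T^<$ and restricted to $|\hat y-\hat r|>\theta_0$, where $\theta_0\sim\ell^{-1/2}$. Since $U(q)=1/8q+O(1)$, that integral equals $(Ar/64)\ln(\Lambda_*/2\theta_0r)$ to relative accuracy $\Lambda/\ell$. Twice this value is $AZ$ precisely when
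\begin{equation}\label{theta}
\theta_0=(2e^\gamma r)^{-1/2}.
\end{equation}
The near and far parts therefore join into one integral, cut off at the Fresnel angle $\theta_0$. With Eqs.~(\ref{k3j}) and (\ref{jppm}) we get $\re(\av{\bar E}\kappa_{21})=c_3+O(\ell^{-5-1/80})$, where
\begin{equation}\label{c3}
c_3=\frac{16\pi}\ell\,A\left[\int_{|n-\hat r|>\theta_0}\!\!dn\,\I(n)\,U(|n-\hat r|)+\int dn\,\I(n)\,V(|n+\hat r|)\right].
\end{equation}

\medskip
The fourth cumulant is simpler. Stars are negligible, and each of the twelve paths in Eq.~(\ref{tree}) is the integral over $u$ of a product of two functions of the form
\[
D^2G_{0r}[DG'_{0r}](u)=-\lambda G_{0u}\,\zeta(u)+(0\leftrightarrow r),\qquad
\zeta(u)=DG_{ur}\cdot DG'_{0r}=\lambda^2(Ga_rG')_{u0}.
\]
Since $\|w^{1/2}\zeta\|\prec\ell^{-2}$, the first term has norm $\prec\lambda\ell^{-2}$, and its part with $|u|>X$ is smaller by $X^{-1/2}$. So the source and the observation point contribute separately and equally.

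For $|u|\le2X$ we have $G_{0u}=g(u)+O(\ell^{-2/5}w)$, and $\delta\zeta\prec\ell^{-5/2}$ by Eq.~(\ref{hess}). The integral of $\av\zeta$ over its edge parameter is $\cum{G_{ur},G'_{0r}}$, which is given by Eq.~(\ref{open}) with $f=\delta_u$. For a pure pair it is $\prec\ell^{-7/3}$, by Eq.~(\ref{four}). For a mixed pair, Eq.~(\ref{ff}) gives
\[
\cum{G_{ur},\bar G_{0r}}=C(u)+O(\ell^{-7/3}),\qquad C(u)=\int dn\,\I(n)\,e^{-in\cdot u}.
\]
Hence $\kappa_{40}$ and $\kappa_{31}$ are $\prec\ell^{-5-1/10}$. In $\kappa_{22}$ there are two ends and two divisions into mixed pairs. The four paths of each division sum to $\lambda^2\int\chi_X(2\re gC)^2$. By Eq.~(\ref{trunc}), $\kappa_{22}=c_4+O(\ell^{-5-1/40})$, where
\begin{equation}\label{c4}
c_4=\frac{32\pi}\ell\iint dn\,dn'\,\I(n)\I(n')\big[U(|n-n'|)+V(|n+n'|)\big].
\end{equation}

\medskip
It remains to pass from cumulants to the distribution. Let $F$ be the component of $\ell\,\delta E$ along any direction in the complex plane. We use the exact identity \cite{bbnp}
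\[
\av{Ff(F)}=\sum_{j=1}^3\frac{\kappa_{j+1}(F)}{j!}\av{f^{(j)}(F)}+\av{\Gamma_4f^{(4)}(F)} .
\]
Here $\Gamma_0=F$ and $\Gamma_j=\int_0^1DF\cdot\av{D\Gamma_{j-1}(\xi')\,|\,\xi}\,dt$, where $\xi'$ has correlation $t$ with $\xi$. Thus $\Gamma_4$ is an average of trees with five vertices. The rule that gave Eq.~(\ref{cumb}) bounds the star by $\ell^{-3}$ and the forked tree by $\ell^{-2}$. Using Eq.~(\ref{hess}) at the middle vertex, it bounds the path by $\ell^{-3/2}$.

The characteristic function of $F$ therefore obeys
\[
\psi'(\tau)=\Phi'(\tau)\psi(\tau)+O(\tau^4\ell^{-3/2}),\qquad
\Phi=\sum_{j=2}^4\frac{\kappa_j(F)(i\tau)^j}{j!}.
\]
For $0\le\tau\le\ell^\epsilon$ the real part of $\Phi$ decreases, so $\psi=e^\Phi+O(\tau^5\ell^{-3/2})$. All terms of $\Phi$ except the one containing $B$ have coefficients $\prec1/\ell$. We may expand to first order in them.

Larger $\tau$ do not contribute. Consider the $2\times2$ Gram matrix of the derivatives of the two components of $\ell\,\delta E$. Its mean dominates their covariance matrix, and so is bounded below. By Eq.~(\ref{hess}) its fluctuation is $\prec\ell^{-1/2}$. A smooth cutoff to the event where it is uniformly invertible thus changes the distribution negligibly. All Gaussian Sobolev norms of $\ell\,\delta E$ are $\prec1$, since
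\[
\|D^nE\|_{\rm HS}^2\prec\lambda^{2n}(w^2)^{*(n+1)}(r)\prec\ell^{-2}.
\]
Repeated Gaussian integration by parts \cite{nual} then shows that the characteristic function with this cutoff is $\prec\tau^{-N}$ for every $N$.

Now invert the Fourier transform in the disc $|\ell\,\delta E|\le\ell^\epsilon$, outside which the mass is negligible by Eq.~(\ref{point}). Up to $O(\ell^{-3/2})$ in total variation, the density of $E$ is
\[
\Big[1+\sum_{\substack{2\le m+n\le4\\(m,n)\ne(1,1)}}\frac{\kappa_{mn}}{m!\,n!}\,\partial_M^m\partial_{\bar M}^n\Big]
\frac{e^{-|E-M|^2/B}}{\pi B},\qquad M=\av E .
\]
Integration over the phase of $E$ does not increase the error, and turns the Gaussian into $P_0$ with $A=M\bar M$. We drop $\kappa_{30}$, $\kappa_{31}$, $\kappa_{40}$ and their conjugates, which were shown to be of higher order, and obtain
\begin{equation}\label{main}
\boxed{\,P(I)=\Big[1+c_2\partial^2+c_3\big(2\partial^2+A\partial^3\big)
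+\frac{c_4}4\big(2\partial^2+4A\partial^3+A^2\partial^4\big)\Big]P_0(I)\,}
\end{equation}
Here $\partial=\partial/\partial A$ acts on $P_0$ at fixed $B$, and $A,B$ have their exact values (\ref{rice}). The error in total variation is $\prec\ell^{-1-1/80}$, and so is at most $C(k\ell)^{-1.01}$. This completes the proof.

\medskip
Let us restore $k$ and discuss the result. When the profile $\varphi$ shrinks to a point, $U(q)\to1/8q$, $V(q)\to0$ for $q<2$, and $V(2)\to1/32$. The coefficients become
\begin{equation}\label{pt}
c_2=\frac{\pi A^2}{4k\ell},\qquad
c_3=\frac{2\pi A}{k\ell}\int_{|n-\hat r|>\theta_0}\frac{\I(n)\,dn}{|n-\hat r|},\qquad
c_4=\frac{4\pi}{k\ell}\iint\frac{\I(n)\I(n')}{|n-n'|}\,dn\,dn' ,
\end{equation}
with $\theta_0=(2e^\gamma kr)^{-1/2}$. In the diffusive limit of these expressions, $r,\ell_a\gg\ell$, the ratio $A/B$ vanishes and $\I$ is isotropic. Only $c_4=4\pi B^2/k\ell$ survives. In units of $\av I$,
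\[
P(I)=e^{-I}\Big[1+\frac\pi{k\ell}(I^2-4I+2)\Big],
\]
in agreement with the value $C_0=\pi/k\ell$ of Ref.~\onlinecite{shap99}.

At any finite $r/\ell$ the coefficient $c_3$ dominates as $k\ell\to\infty$. Single scattering gives a forward peak, $\I=Ar/(4\ell\theta)$ at $\theta=|n-\hat r|\ll1$, and the remaining terms are at most logarithmically singular. Hence, for every profile $\varphi$,
\begin{equation}\label{log}
P(I)=P_0(I)+\frac{\pi^2}2\,\frac r\ell\,\frac{\ln kr}{k\ell}\,A^2\big(2\partial^2+A\partial^3\big)P_0(I),
\end{equation}
with an error at most $C/k\ell$ in total variation. The logarithm comes from pairs of scattering events, one near the source and one near the observation point. Their transverse displacements obey $kx_\perp y_\perp\sim r$, and every octave of $x_\perp$ between $1/k$ and $r$ contributes equally.

No choice of Rice parameters can absorb this term. The functions $\partial^jP_0$ are linearly independent, because $\partial$ multiplies the Laplace transform of $P_0$ by $-s/(1+sB)$. Changes of $A$ and $B$ generate only $\partial P_0$ and $(\partial+A\partial^2)P_0$. A Rice distribution within a small distance $\varepsilon$ of $P_0$ therefore has relative parameter changes of order $\varepsilon$, and differs from $P_0$ by a combination of these two functions up to order $\varepsilon^2$. Equation (\ref{log}), however, contains $\partial^3P_0$. So the distance from the true distribution to the whole Rice family is of exact order $\ln(k\ell)/k\ell$.

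The constants in these estimates depend on $r/\ell$ and $\ell_a/\ell$. Both ratios may be as large as desired, but we have not proved uniformity in them, and a strictly lossless medium is not covered. The result controls the absolute error of every probability; it does not determine the relative size of the far tail.

\end{document}
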